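\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\HH}{\mathbb H}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb C)}
\newcommand{\PZ}{\mathrm{PSL}_2(\mathbb Z)}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\ax}{\operatorname{Ax}}
\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}
\newcommand{\tih}{\tilde h}
\DeclareMathOperator{\tr}{tr}
\title[Two elliptics without a parity condition]{Kleinian groups generated by two elliptics, without a parity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
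\begin{document}

\begin{abstract}
We classify the non-elementary Kleinian groups generated by two
elliptics with a relation beyond their orders, provided that neither
order is $3$, $5$, $7$ or $9$. Martin and Schillewaert treated the
case of two even orders. When an order is odd, the quotient is again
an elliptic Heckoid orbifold, apart from three explicit families of
tetrahedral groups, all of which occur. For arbitrary orders we prove
that a singular set consisting of circles is a two-bridge knot or
link. The proofs use drilling, an area estimate for convex hulls
under Dehn filling, and branched nonpositively curved metrics.
\end{abstract}
\maketitle

\section{Introduction}

Call a pair $(x,y)$ of elliptic or parabolic elements of $\PSL$
\emph{free} if $\langle x\rangle*\langle y\rangle\to\langle x,y\rangle$
is injective. The Kleinian groups generated by a non-free pair of
parabolics were classified by
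Akiyoshi--Ohshika--Parker--Sakuma--Yoshida \cite{AOPSY}, following an
announcement of Agol. Martin and Schillewaert \cite{MS} obtained the
corresponding classification for two elliptics of even order. Both
arguments pass to a dihedral quotient, in which the generators become
involutions. A generator of odd order dies in that quotient. We treat
odd orders by a different method.

An elliptic of order $n$ in a Kleinian group is a \emph{primitive
meridian} if it rotates by $\pm2\pi/n$ and generates the pointwise
stabilizer of its axis. Write $[l,m,n]^+$ for the rotation subgroup of
the tetrahedral Coxeter group with linear diagram $l,m,n$, hyperideal
vertices being allowed. Write $[[3,q,3]]^+$ for the extension of
$[3,q,3]^+$ by the half-turn which reverses the diagram.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Gamma<\PSL$ be discrete, non-elementary, and generated by a
non-free pair of elliptics whose orders do not belong to
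$\{3,5,7,9\}$. Let $a,b$ be primitive meridians about their axes, of
orders $p,q$. After interchanging $a$ and $b$ if necessary, one of the
following holds, up to M\"obius conjugacy.
\begin{enumerate}[(i)]
\item $\Gamma$ is the holonomy group of one of the elliptic Heckoid
orbifolds
\[
 \mathcal L(r)_{p,q},\qquad \mathcal M_0(r;d)_{p,q},\qquad
 \mathcal M_1(r;m)_p,\qquad \mathcal M_2(r;m)_{p,q},
\]
and $a,b$ are meridians of the marked edges.
\item $p=q$ is odd, and $\Gamma$ is $[3,3,q]^+$ or $[3,q,3]^+$.
\item $p=2$, $q$ is odd, and $\Gamma$ is $[3,3,q]^+$, $[3,q,3]^+$ or
$[[3,q,3]]^+$.
\end{enumerate}
Each possibility in \textup{(ii)} and \textup{(iii)} occurs for every
odd $q\ge7$, and none of them satisfies \textup{(i)}.
\end{theorem}

The four families in (i) are recalled in Section~\ref{sec:setup}.
When the singular graph has no vertex, no order has to be omitted.
The next result extends \cite[Theorem~1.3]{MS} to all orders.

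\begin{theorem}[Vertex-free case]\label{thm:link}
Let $\Gamma$ be a non-elementary Kleinian group generated by a
non-free pair of elliptics of any orders. If the singular set of
$\HH^3/\Gamma$ is a disjoint union of circles, then the underlying
space is $S^3$ and the singular set is a two-bridge knot or link.
\end{theorem}

We do not classify the quotients with vertices when one of the orders
is $3$, $5$, $7$ or $9$; see Section~\ref{sec:limits}.

The proof of Theorem~\ref{thm:main} has three steps. First we drill
out an edge of odd order $q$ and lift the generators, compatibly with
the half-turn which inverts them. Next we show that the subgroup they
generate acquires only the expected relations when the edge is filled
back in. This rests on two area estimates, one for the boundary of its
convex core and one for a punctured disc spanning a relation. The
argument breaks down only for certain accidental parabolics, and these
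produce (ii) and (iii). In all other cases the weight $q$ can be
replaced by an even weight, and \cite{MS} applies.

A Heckoid description for all orders is proposed in \cite{EMS}.
Elzenaar \cite{Elz} refers to work of Chesebro, Martin and Schillewaert
on such a classification, which we have not seen and do not use.
Klimenko and Kopteva \cite{KK} treat pairs with real parameters, among
them the pair of orders $(q,q)$ in $[3,3,q]^+$. Subgroups generated by
two parabolics or two meridians are studied in \cite{SS,BJW}. The
behaviour of quasiconvex subgroups under sufficiently long fillings is
described in \cite{AGM}; we need an explicit bound which is uniform in
the subgroup. Our disc estimate is a version, with boundary, of the
argument for the $6$-theorem \cite{Agol,Lack}. Theorem~\ref{thm:link}
uses branched metrics as in \cite{GT}, and a deformation of the Coxeter
quotients of \cite{BZie} to pseudo-reflection groups, as in \cite{Corn}.

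Section~\ref{sec:setup} contains preliminaries.
Theorem~\ref{thm:main} is proved in
Sections~\ref{sec:drill}--\ref{sec:tetra}, and Theorem~\ref{thm:link}
in Section~\ref{sec:link}.

\section{Models, rigidity and splittings}\label{sec:setup}

\subsection{Elliptic Heckoid models}

We use the conventions of \cite[Section~3]{MS}, and refer to
\cite{BMP} for three-dimensional orbifolds and their geometrization.
A turnover is a sphere with three cone points or punctures. A cusp is
\emph{rigid} if its section is a Euclidean turnover, and
\emph{flexible} otherwise. Elliptics fixing a flexible cusp have order
two.

A weighted trivalent graph in $S^3$ defines an orbifold once
neighbourhoods of its nonspherical vertices are removed. Let $K(r)$ be
the two-bridge link of slope $r$, with upper and lower tunnels
$\tau_\pm$. For $p,q,d\ge2$ and odd $m\ge3$, the models are as follows.
\begin{itemize}
\item $\mathcal L(r)_{p,q}$ is $K(r)$ with marked components of
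weights $p,q$. For a knot, $p=q$.
\item $\mathcal M_0(r;d)_{p,q}$ is $K(r)\cup\tau_-$. The tunnel has
weight $d$, and the other two edges are marked and have weights $p,q$.
\item $\mathcal M_1(r;m)_p$ is $K(r)\cup\tau_-$ for a knot $K(r)$. The
tunnel has weight $m$, and the other edges have weights $p,2$. Both
marks are on the first of these, so $q=p$.
\item $\mathcal M_2(r;m)_{p,q}$ is $K(r)\cup\tau_+\cup\tau_-$ with
tunnel weights $2,m$. Two disjoint edges of $K(r)$ are marked and have
weights $p,q$. The other two have weight $2$.
\end{itemize}

\begin{theorem}[Martin--Schillewaert]\label{thm:MS}
Let $\Gamma$ be a non-elementary Kleinian group generated by a
non-free pair of primitive meridians $a,b$ of orders $p,q$.
\begin{enumerate}[(a)]
\item $\Gamma$ is geometrically finite, its conformal boundary
consists of turnovers, and its compact core is given by a weighted
graph in $S^3$ \textup{\cite[Proposition~2.3, Lemmas~2.4 and~3.3]{MS}}.
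\item If $p=2$, the pair $(b,aba)$ is not free
\textup{\cite[Lemma~9.1]{MS}}.
\item If $p,q$ are even, the graph is one of the four models, and
$a,b$ are meridians of its marked edges
\textup{\cite[Theorems~1.1 and~4.1]{MS}}.
\end{enumerate}
\end{theorem}

\subsection{Rigidity and splittings}

\begin{lemma}\label{lem:cusps}
Let $H$ be non-elementary, geometrically finite, and generated by a
non-free pair $(x,y)$. Then its conformal boundary consists of
turnovers. Each flexible cusp contains a parabolic conjugate to $x$
or $y$.
\end{lemma}

\begin{proof}
With $\tr x$ and $\tr y$ fixed, the trace of a mixed relator is a
nonconstant polynomial in $\tr(xy)$. This is the computation in
\cite[Proposition~2.3]{MS}. For a parabolic generator, a syllable of
exponent $j$ contributes the nonzero factor $\pm j$ to the leading
coefficient. Hence only finitely many characters of $H$ preserve
$\tr x$ and $\tr y$.

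A boundary component other than a turnover would give infinitely many,
by quasiconformal deformation. So would a flexible cusp containing no
parabolic conjugate of $x$ or $y$. In rank two, use hyperbolic Dehn
filling. In rank one, delete the cusp from the parabolic locus and
apply hyperbolization, which gives a boundary component with moduli.
\end{proof}

In particular, the groups in Theorem~\ref{thm:MS} have no flexible
cusps.

\begin{lemma}\label{lem:rigid}
An isomorphism between non-elementary geometrically finite groups with
turnover conformal boundary and no flexible cusps is induced by an
isometry of $\HH^3$.
\end{lemma}

\begin{proof}
If one group preserves a plane, both are extensions of triangle groups
of index at most two, and triangle groups are rigid. Otherwise pass to
corresponding torsion-free normal subgroups of finite index. Their
convex cores have finite volume and compact, possibly empty, geodesic
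boundary. An isomorphism between the groups of such manifolds is
induced by an isometry, by Mostow--Prasad rigidity and \cite{Frig}.
The subgroups have trivial centralizer, so the isometry induces the
given isomorphism on the whole group.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\Gamma=\langle a,b\rangle$ be as in Theorem~\ref{thm:MS}. Every
closed, two-sided, $\pi_1$-injective suborbifold
$F\subset\HH^3/\Gamma$ with $\chi(F)\le0$ is parallel to an end.
\end{lemma}

\begin{proof}
The lifts of $F$ are topological planes, and $\Gamma$ acts on the dual
tree. Suppose a nontrivial power of $a$ preserves a lift and its
sides. It then fixes a point of the lift. This point lies on $\ax a$,
so $a$ also preserves the lift and its sides. Thus all nontrivial
powers of $a$ have the same fixed subtree, and likewise for $b$. If
the two subtrees were disjoint, the pair would be free by ping-pong.
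So $\Gamma$ fixes a vertex. Then $F$ separates and carries the whole
fundamental group of one side, which is therefore a product.
\end{proof}

\section{Drilling a marked edge}\label{sec:drill}

\begin{hypothesis}\label{hyp}
The non-elementary Kleinian group $\Gamma$ is generated by a non-free
pair of primitive meridians $a,b$ of orders $p,q$, where $p\ne3$ and
$q\ge11$ is odd.
\end{hypothesis}

Put $O=\HH^3/\Gamma$. An axis of order at least seven meets no other
such axis, and projects to a single edge. Let $e_b$ be the edge of
$b$, and let $e_a$ be an edge traversed by $\ax a$. We shall prove the
following reduction.

\begin{proposition}\label{prop:reduce}
Under Hypothesis~\ref{hyp}, one of the following holds.
\begin{enumerate}[(a)]
\item Replacing the weight of $e_b$ by $12$ gives the core of a
non-elementary Kleinian group generated by a non-free pair of
primitive meridians of $e_a$ and $e_b$.
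\item $p\in\{2,q\}$, and the conclusion of Theorem~\ref{thm:main}
holds for $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pair $(a,b)$ generates $\Gamma$ and is not free, because suitable
powers have these properties. The orders $p,q$ are multiples of the
given orders, so they also avoid $\{3,5,7,9\}$. If both are even, use
Theorem~\ref{thm:MS}(c). Otherwise we may assume that $q$ is odd and
that we are in case (a) of Proposition~\ref{prop:reduce}. If the
weight of $e_a$ is still odd, apply the proposition again with the
generators interchanged. Case (b) cannot occur this time, as the other
generator has order $12$.

Both marked weights are now even, so the graph is one of the four
models. When $p=2$, the marked edge for $a$ is one of the edges
traversed by its axis. That axis folds at each vertex of an edge of
weight $12$, so it traverses the marked edge in $O$ as well. Restoring
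the odd weights changes neither the marked graph nor the types of its
vertices, and gives (i). The last sentence of the theorem is
Proposition~\ref{prop:examples}.
\end{proof}

Assume Hypothesis~\ref{hyp} until the end of the proof of
Proposition~\ref{prop:reduce}. Let $E$ be the $\Gamma$-orbit of
$\ax b$, and let $\tau$ be the common perpendicular segment of $\ax a$
and $\ax b$. The half-turn $h$ about $\tau$ inverts $a$ and $b$. It
therefore normalizes $\Gamma$ and preserves $E$.

\begin{lemma}\label{lem:arc}
The segment $\tau$ meets no line of $E$ other than $\ax b$ and
possibly $\ax a$.
\end{lemma}

\begin{proof}
Put $s=\sin(\pi/q)$ and $s'=\sin(\pi/p)$, and let $\delta$ be the
length of $\tau$. If
$\delta\ge\operatorname{arcosh}(1/s)+\operatorname{arcosh}(1/s')$, a
suitable plane perpendicular to $\tau$ is disjoint from its images
under the nontrivial powers of $a$ and $b$, and the pair is free.
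Hence $\cosh\delta<2/(ss')$, and $\cosh\delta<1/s$ if $p=2$.

Suppose another line of $E$ meets $\tau$, and let $\delta_1,\delta_2$
be its distances from $\ax b,\ax a$. J\o rgensen's inequality gives
\[
 \cosh\delta_1\ge\frac{\sqrt{1-4s^2}}{2s^2},\qquad
 \cosh\delta_2\ge\frac{\sqrt{1-4s^2}}{2ss'}\quad(p>2).
\]
Now $s^2<1/12$. So $\cosh\delta\ge\cosh\delta_1>1/s$, and for $p>2$ we
have $\cosh\delta\ge\cosh\delta_1\cosh\delta_2>2/(ss')$. This is a
contradiction.
\end{proof}

Put $N=O\setminus e_b$ and $\Lambda=\pi_1^{\rm orb}(N)$, and let
$\cK=\pi_1(\HH^3\setminus\bigcup E)$. Thus $\cK$ is torsion-free and
$\Lambda/\cK=\Gamma$. Take a base point inside $\tau$. By
Lemma~\ref{lem:arc}, paths along $\tau$ define meridians
$\ta,\tb\in\Lambda$ lifting $a,b$. The half-turn $h$ lifts to an
involution $\tih$ which normalizes $\Lambda$ and inverts $\ta$ and
$\tb$.

The group $\langle\Lambda,\tih\rangle$ is a geometrically finite
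Kleinian group in which $\tb$ is parabolic. To see this, double the
convex core of $\HH^3/\langle\Gamma,h\rangle$ along its turnovers and
take a finite regular manifold cover. The edge lifts to disjoint
simple closed geodesics. Their complement is hyperbolic \cite{Kojima},
and by geometrization the covering group and the reflection act on it
by isometries. If $\Gamma$ preserves a plane, one simply replaces the
cone point by a puncture. We regard $\Lambda$ as a Kleinian group from
now on.

The new cusp is flexible. Choose its horoballs so that the shortest
parabolic of $\langle\Lambda,\tih\rangle$ has translation length one.
By Shimizu's lemma they form an invariant family $\cB$ with disjoint
interiors. Each $B\in\cB$ has a meridian $\mu_B$, conjugate to
$\tb^{\pm1}$ and primitive in its cusp group. Put $\nu_B=\mu_B^q$. The
elements $\nu_B$ generate $\cK$, and
$\cK\cap\operatorname{Stab}(B)=\langle\nu_B\rangle$. The other cusp
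groups meet $\cK$ trivially.

By \emph{coordinates at $B$} we mean upper half-space coordinates in
which $B$ lies above height one. In these coordinates all isometric
circles have radius at most one, and the other horoballs of $\cB$ have
diameter at most one. Let $x,y$ be parabolics preserving two horoballs
of $\cB$ at distance $d$, with translation lengths $l,l'$. For lifts
of trace $2$,
\begin{equation}\label{eq:rho}
 \rho(x,y):=|\tr(xy)-2|=ll'e^d.
\end{equation}

Put $H=\langle\ta,\tb\rangle$. It maps onto $\Gamma$. The element
$\ta$ is parabolic if $e_a=e_b$, and elliptic of order $p$ otherwise.

\begin{lemma}\label{lem:gf}
The group $H$ is geometrically finite.
\end{lemma}

\begin{proof}
Otherwise $H$ is a virtual fibre group, by tameness and the covering
theorem \cite{Canary}. It then acts on $\HH^2$ with finite covolume
and the same parabolics. The orientation-preserving subgroup is
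$\langle\ta,\tb\rangle$ or $\langle\tb,\ta\tb\ta\rangle$. A Fuchsian
lattice generated by two elliptic or parabolic elements is a triangle
group \cite{Knapp}. Such a group has no geometrically infinite
realization.
\end{proof}

Let $\tilde\tau$ be the part of $\ax\tih$ which runs from the fixed
point of $\tb$ to the axis, or parabolic fixed point, of $\ta$. The
next lemma is the reason for lifting $h$.

\begin{lemma}\label{lem:avoid}
If $\tilde\tau$ meets the interior of $B\in\cB$, then $\mu_B^{\pm1}$
is $\tb$ or $\ta$.
\end{lemma}

\begin{proof}
The involution $\tih$ fixes a point inside $B$, so $B$ is centred at
an endpoint of $\ax\tih$. Suppose that this endpoint is not fixed by
$\tb$. If $\ta$ is parabolic, we are done. If $\ta$ is elliptic, the
finite end of $\tilde\tau$ lies inside $B$, so $\ta$ preserves $B$.
Then $\ax\ta$ and $\ax\tih$ share an ideal endpoint and meet at right
angles, which is impossible.
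\end{proof}

\section{Meridional filling of subgroups}\label{sec:fill}

For $R\ge1$ put
\[
 \varphi(R)=2\bigl(\sqrt{R^2-1}-\arccos(1/R)\bigr),
\]
and put $\varphi(R)=0$ for $R<1$. This is the hyperbolic area of the
region above height one and below a semicircle of radius $R$.

Let $J<\Lambda$ be geometrically finite, and let $C$ be the convex
hull of its limit set. If $C$ is planar, we count its boundary twice.
A centre of a horoball of $\cB$ is not a conical limit point. So if it
is a limit point of $J$, it is a parabolic point of $J$.

\begin{definition}
A horoball $B\in\cB$ is \emph{internal} if $\nu_B\in J$. It is
\emph{shallow} if its centre is not a limit point of $J$ and, in
coordinates at $B$, every complete geodesic in $C$ has radius $R$ with
$\varphi(R)\le2\pi-2$.
\end{definition}

\subsection{Punctured discs}

\begin{proposition}\label{prop:fill}
If every horoball of $\cB$ is internal or shallow, then $J\cap\cK$ is
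generated by the elements $\nu_B$ with $B$ internal.
\end{proposition}

\begin{proof}
Let $\cK_J$ be the subgroup generated by these elements, and suppose
that $\cK_J\ne J\cap\cK$. Choose $g\in(J\cap\cK)\setminus\cK_J$ which
is a product of the least possible number $n$ of elements of the
groups $\langle\nu_B\rangle$. A parabolic in $J\cap\cK$ lies in some
$\langle\nu_B\rangle$ with $B$ internal. So $g$ is loxodromic and
$n\ge2$.

Let $D$ be a disc with $n$ punctures. The factorization defines a
homomorphism $\pi_1(D)\to\Lambda$ sending $\partial D$ to $g$, and
assigns a horoball of $\cB$ to each lifted puncture. Minimality has
two consequences.
\begin{enumerate}[(1)]
\item The two ends of a lift of an essential simple arc between
punctures have different horoballs. Otherwise a simple loop around at
least two punctures would represent an element of
$\cK\cap\operatorname{Stab}(B)=\langle\nu_B\rangle$, and these factors
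could be merged.
\item Lift a simple arc from $\partial D$ to a puncture so that it
starts on the boundary line preserved by $g$. The horoball $B$ at its
end is not internal. Indeed, $g=xg'$, where $x\in\langle\nu_B\rangle$
and $g'$ has $n-1$ factors. If $B$ were internal, $g'$ would
contradict minimality.
\end{enumerate}

Take an ideal triangulation of $D$ in which no edge joins $\partial D$
to itself, and spin it about $\partial D$. By (1), it is realized by a
pleated surface. Thus $D$ acquires a hyperbolic metric with geodesic
boundary and $n$ cusps, together with an equivariant $1$-Lipschitz map
$\widetilde D\to\HH^3$. The boundary line preserved by $g$ maps onto
the axis of $g$.

View $\widetilde D$ as a convex subset of $\HH^2$. At each cusp point
$z$, choose the horodisc $U_z$ whose height function agrees with that
of the associated horoball $B_z$ along the edges ending at $z$. The
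map does not decrease height, since vertical rays lie in
$\widetilde D$. The period of $U_z$ is at least the translation length
of $\nu_{B_z}$, so it is at least $11$. These horodiscs have disjoint
interiors. If not, shrink them uniformly until they do. A point of
tangency then lies on a simple arc between punctures, and maps into
the interiors of both horoballs. This contradicts (1).

Divide $D$ into the Voronoi cells of these horodiscs. Each cell is a
convex polygon containing one cusp. We claim that some cell has area
less than $2\pi$ and at most one side on $\partial D$. If no cell has
two such sides, this holds because $D$ has area $2\pi(n-1)$. Otherwise
join two such sides of a cell to its cusp by vertical rays. The two
rays cut off a disc $D'$. Make these choices so that the number $k$ of
cusps inside $D'$ is least. If the rays meet $\partial D$ at interior
angles $\theta_1,\theta_2$, then
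\[
 \operatorname{area}(D')=2\pi k+\pi-\theta_1-\theta_2 .
\]
The part of the chosen cell in $D'$ is a convex polygon with these two
angles, an ideal vertex, and at least one more vertex. Its area
exceeds $\pi-\theta_1-\theta_2$. So the other $k$ cells in $D'$ have
total area less than $2\pi k$, and in particular $k\ge1$. By
minimality each has at most one side on $\partial D$. This proves the
claim.

Lift such a cell so that $U_z$ lies above height one, with period
$L\ge11$. The cell is the region above a graph $y(x)$, and its area is
$\int_0^L dx/y(x)$. A side shared with a cell lies on a semicircle of
radius at most one. A side on $\partial D$ lies on a semicircle of
some radius $R$, which we may take to be the boundary line of $g$. By
(2), $B_z$ is then shallow. The axis of $g$ lies in $C$ and reaches
height at least $R$, so $\varphi(R)\le2\pi-2$. In either case the area
is at least
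\begin{equation}\label{eq:eleven}
 L-(2\pi-2)\ge13-2\pi>2\pi,
\end{equation}
a contradiction.
\end{proof}

\subsection{Convex hulls}

\begin{lemma}\label{lem:turnover}
If the conformal boundary of $J$ consists of turnovers, every
$B\in\cB$ centred outside the limit set of $J$ is shallow.
\end{lemma}

\begin{proof}
In coordinates at $B$, the hull lies under one of its boundary planes,
a hemisphere of some radius $R_0$. If $R_0>1$, this plane meets $B$ in
a disc of area $2\pi(R_0-1)$. The disc embeds in a turnover, modulo a
group of order at most two. A turnover has area at most $2\pi$, and at
most $\pi$ if it has a cone point of order two. Hence $R_0\le2$, and
$\varphi(2)<2\pi-2$.
\end{proof}

\begin{lemma}\label{lem:four}
Suppose that the conformal boundary of $J$ is $S^2(n,n,\infty,\infty)$
with $3\le n\le\infty$, and that all its punctures come from rank-one
cusps at internal horoballs. Suppose that $C$ contains a nonempty
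connected $J$-invariant set $X$ which meets the interior of no
non-internal horoball. Then every $B\in\cB$ centred outside the limit
set of $J$ is shallow.
\end{lemma}

\begin{proof}
The surface $\Sigma=\partial C/J$ is hyperbolic of area
$4\pi(1-1/n)$. We find disjoint regions in it. Note that horizontal
Euclidean projection onto a vertical plane does not increase
hyperbolic area.

Use coordinates at $B$, and let $\gamma\subset C$ be a geodesic of
radius $R>1$. Take a point $v$ below $\gamma$ and above height one, in
the vertical plane of $\gamma$. Let $V$ be the vertical plane through
$v$ perpendicular to that one. The set $X$ is connected and
accumulates at both ends of $\gamma$, so it meets $V$, at height at
most one. The geodesic $\gamma$ meets $V$ above $v$. By convexity, $C$
meets the horizontal line in $V$ through $v$. Since $C$ is bounded in
the Euclidean metric, this line meets $\partial C$ twice. Therefore
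$\partial C\cap B$ has area at least $2\varphi(R)$. It embeds in
$\Sigma$, because no cone point of $\Sigma$ has order two.

Next use coordinates at a rank-one cusp with translation length
$l\ge1$. The hull lies in a slab, and contains the part of a vertical
plane above height $\max(1,l/2)$. This part has area at least one per
period. By projection, each of the two punctures of the cusp
contributes area at least one inside the horoball.

Finally let $n<\infty$ and $s=\sin(\pi/n)$. A rotation of order $n$
fixes no horoball of $\cB$. Its isometric circles have radius at most
one, so its axis has distance at least $\log(1/s)$ from every horoball
of $\cB$. The discs of this radius about the two cone points of
$\Sigma$ are embedded and disjoint. Indeed, distinct lifted cone
points are at distance at least $2\operatorname{arcosh}(1/s)$.
Otherwise two rotations would have elliptic product in the free
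product $\pi_1^{\rm orb}(\Sigma)$, forcing a common fixed point. Each
disc has area
\[
 \frac{2\pi}{n}\Bigl(\frac{s+s^{-1}}2-1\Bigr)\ge1-\frac{2\pi}n .
\]
For $n=\infty$ the two further punctures give the same bound. Adding
the areas gives
\[
 2\varphi(R)+2+2(1-2\pi/n)\le4\pi(1-1/n),
\]
which is the required inequality.
\end{proof}

\subsection{Turnover boundary}

\begin{proposition}\label{prop:turnover}
Let $H\le J\le\Lambda$, where $J$ is geometrically finite with
turnover conformal boundary. Suppose that $\mu_B\in J$ for every
$B\in\cB$ centred in the limit set of $J$. Then these horoballs form
one $J$-orbit. If $J=H$, then Proposition~\ref{prop:reduce}(a) holds.
\end{proposition}

\begin{proof}
For $k\ge7$, let $Q_k$ be obtained from the core of $J$ by filling
each of these cusps meridionally with an edge of weight $k$. By
Lemma~\ref{lem:turnover} and Proposition~\ref{prop:fill}, the natural
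map $\pi_1^{\rm orb}(Q_q)\to\Gamma$ is an isomorphism.

Each $Q_k$ is hyperbolic with turnover boundary. Indeed, double the
convex core of $J$ along its turnovers. On the cusp sections given by
Shimizu's lemma, the filling slopes have length at least $k>2\pi$. The
$2\pi$-theorem \cite{BH} and the orbifold theorem apply to the filled
double. If $J$ preserves a plane, $Q_k$ is instead an interval bundle
over a triangle orbifold with a cone or corner order $k$. This is
hyperbolic for $k=q$, and hence for every $k\ge7$.

By Lemmas~\ref{lem:cusps} and~\ref{lem:rigid}, the isomorphism is
induced by an isometry onto $O$. Every filled edge has meridian
conjugate to $b^{\pm1}$, so it maps to $e_b$. Hence there is just one
filled edge, and $Q_{12}$ is obtained from $O$ by changing the weight
of $e_b$. If $J=H$, the images of $\ta,\tb$ are primitive meridians
generating $\pi_1^{\rm orb}(Q_{12})$. This group is a lattice or
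contains a cocompact triangle group. It is not virtually free, so the
pair is not free.
\end{proof}

Suppose that $(\ta,\tb)$ is not free. By Lemmas~\ref{lem:gf}
and~\ref{lem:cusps}, the group $J=H$ satisfies the hypotheses of
Proposition~\ref{prop:turnover}. This proves
Proposition~\ref{prop:reduce} in that case.

\section{Free lifts}\label{sec:free}

Assume now that $(\ta,\tb)$ is free, and let $n\in\{p,\infty\}$ be the
order of $\ta$. The compact core of $H$ is a handlebody orbifold. Its
boundary is a torus with two cone points of order $n$, or a surface of
genus two when $n=\infty$. The annuli of the parabolic generators are
homologically independent, so their complement is
$S=S^2(n,n,\infty,\infty)$. We call its punctures \emph{meridional}.
The surface $S$ is compressible, because $H$ splits freely relative to
its generators. The parabolic locus contains at most one further
curve $w$, which cuts $S$ into two pieces with three marked points
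each. When $n=2$, one piece may be a cusp section $D^2(2,2)$.

\begin{lemma}\label{lem:w}
The curve $w$ exists, and is a power of $\mu_B$ for some $B\in\cB$.
\end{lemma}

\begin{proof}
Put $J=H$ if $n>2$, and $J=\langle\tb,\ta\tb\ta\rangle$ if $n=2$. The
description above applies to $J$, with $n$ replaced by $\infty$ in the
second case, where $J$ has index two in $H$. It suffices to prove the
lemma for $J$. Let $\bar J$ be the quotient of $J$ by the $q$th powers
of its parabolic generators. It is a free product of two finite cyclic
groups. By Theorem~\ref{thm:MS}(b) and Hypothesis~\ref{hyp}, the map
$\bar J\to\Gamma$ is not injective.

Let $X$ be the union of the $H$-translates of $\tilde\tau$ and the
parts of the hull of $J$ inside its internal horoballs at meridional
cusps. It is connected. By Lemma~\ref{lem:avoid} it meets the interior
of no other horoball. If $w$ does not exist, apply
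Lemma~\ref{lem:four}. If $w$ exists but fixes no horoball of $\cB$,
apply Lemma~\ref{lem:turnover}. In both cases
Proposition~\ref{prop:fill} makes $\bar J\to\Gamma$ injective. So $w$
fixes some $B\in\cB$. Since $\mu_B$ is primitive, it remains to
exclude the case that $w$ and $\mu_B$ are independent.

Take coordinates at $B$ with $w(z)=z+W$, where $W>0$. Let $T_1,T_2$ be
the two turnover groups containing $w$. Their limit sets are lines
$\operatorname{Im}z=0$ and $\operatorname{Im}z=\omega\ge0$, and the
limit set of $J$ lies between them. Let $R,R'\le1$ be the largest
radii of their isometric circles. If $\omega>R+R'$, ping-pong would
embed $\pi_1^{\rm orb}(S)=T_1*_{\langle w\rangle}T_2$ in $J$. As $S$
is compressible, $\omega\le R+R'$.

We may assume that $T_1$ has a meridional puncture. Then
$T_1=\langle w,x\rangle$ has signature $(n_1,\infty,\infty)$, where
$x$ is a meridian and
\[
 \rho(w,x)=2+2\cos(\pi/n_1)\le4 .
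\]
Put the fixed point of $x$ at $0$. The Ford domain of $T_1$ is bounded
by the isometric circles of $x^{\pm1}$, which have centres $\pm R$ and
radius $R=W/\rho(w,x)$. Thus $W\le4R$. The horoballs of $\cB$ centred
at $\{0,\pm R\}+W\mathbb Z$ have diameter at least $R^2$.

Let $t>0$ be the imaginary part of the translation $\mu_B^{\pm1}$. The
lattice $\langle w,\mu_B\rangle$ has no nonzero vector shorter than
one, so $Wt\ge\sqrt3/2$. Also, every real number is within $R/2$ of a
difference of two of the centres just listed. The corresponding
horoballs are disjoint from their translates by $\mu_B$. Hence
\[
 t\ge\frac{\sqrt3}{8R},\qquad t^2\ge R^4-\frac{R^2}4 .
\]
For $R\le0.69$, the first inequality gives $11t>3.4>2R+2$. For
$R\ge0.69$, the second gives $11t>5.2R>2R+2$. Therefore
\[
 qt>2R+2\ge\omega+R+R'.
\]

We can now choose half-planes $U_-$ below $\operatorname{Im}z=-R$ and
$U_+$ above $\operatorname{Im}z=\omega+R'$ so that $\nu_B^{\pm1}$
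carries the exterior of $U_-$ onto $U_+$. They lie in inequivalent
components of the domain of discontinuity of $J$, and each is
precisely invariant under $\langle w\rangle$. The second combination
theorem \cite[VII.E]{Maskit} shows that
\[
 J'=\langle J,\nu_B\rangle
 =J*_{\langle w\rangle}\langle w,\nu_B\rangle
\]
is geometrically finite. Its parabolics are conjugate into $J$ or
$\langle w,\nu_B\rangle$. Its conformal boundary is obtained by
joining the two turnovers at $w$, so it has the same type as $S$.

Let $\sigma$ be the vertical geodesic over $0$. If $\sigma$ entered a
third horoball, coordinates at that horoball would show that the
horoballs at its ends have distance greater than $\log4$. This
contradicts \eqref{eq:rho} and $\rho(w,x)\le4$. So the $J'$-translates
of $X$, of $\sigma$, and of the part of the hull of $J'$ inside $B$
form a connected set as in Lemma~\ref{lem:four}. Every horoball is
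therefore internal or shallow for $J'$. By
Proposition~\ref{prop:fill}, the image of $J'$ in $\Gamma$ is
$J'/(J'\cap\cK)=\bar J$. This is again a contradiction.
\end{proof}

Let $H^*=\langle H,\tih\rangle$ if $n<\infty$. If $n=\infty$, adjoin
also a half-turn exchanging $\ta$ and $\tb$. Then $H$ is normal in
$H^*$, and $H^*/H$ acts simply transitively on the meridional
punctures of $S$.

\begin{lemma}\label{lem:modular}
We have $n\in\{2,\infty\}$. Each boundary plane of the hull of $H$ is
preserved by a subgroup of $\Lambda$ conjugate to $\PZ$, whose Ford
horoballs belong to $\cB$ and whose primitive parabolics are the
corresponding meridians.
\end{lemma}

\begin{proof}
Write $w=\mu_B^k$ with $k\ge1$. Let $T=\langle w,x\rangle$ be a
turnover group with a meridional puncture $x$. Its signature is
$(n,\infty,\infty)$ or $(\infty,\infty,\infty)$, and
$\rho_0=\rho(w,x)$ is respectively $2+2\cos(\pi/n)$ or $4$. The group
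$\langle\mu_B,x\rangle$ is Fuchsian and $\rho(\mu_B,x)=\rho_0/k$. If
this number is less than $4$, discreteness forces it to equal
$4\cos^2(\pi/m)$ for an integer $m\ge3$ \cite{Knapp}. Since $p\ne3$,
the possibilities are
\[
 k=1,\qquad\text{or}\qquad(\rho_0,k)\in\{(4,2),(4,4),(2,2)\}.
\]

If $k=1$, the horoballs of $w$ and $\tb$ are inequivalent under $H$.
This contradicts Proposition~\ref{prop:turnover} with $J=H$.

If $(\rho_0,k)=(4,2)$, then $T$ has two meridional punctures. The
element of $H^*/H$ exchanging them acts as an involution of this
thrice-punctured sphere, fixing the puncture $w$. So $H^*$ contains
the square root $\mu_B$ of $w$. Now $J=\langle H,\mu_B\rangle$ is a
finite extension of $H$ inside $\Lambda$. The horoballs of $w$ and
$\tb$ are still inequivalent, because $H^*$ preserves the set of
meridional cusps. This also contradicts
Proposition~\ref{prop:turnover}.

If $(\rho_0,k)=(4,4)$ and $2<n<\infty$, the other turnover is
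$S^2(n,n,\infty)$. In coordinates at $B$, its Ford domain has circles
of radius $W/(4\cos(\pi/n))$, where $W\ge4$ is the translation length
of $w$. This radius exceeds one, which is impossible.

In the remaining cases $n\in\{2,\infty\}$, every hyperbolic turnover
has a meridional puncture, and $\rho(\mu_B,x)=1$. So
$\langle\mu_B,x\rangle$ is conjugate to $\PZ$. By \eqref{eq:rho}, its
horoballs in $\cB$ are tangent, and are the Ford horoballs.
\end{proof}

\section{The tetrahedral groups}\label{sec:tetra}

We continue in the situation of Lemma~\ref{lem:modular}, so that $p=2$
or $e_a=e_b$. The first half of the next proof is a cusped analogue of
Martin's theorem on $(2,3,q)$ triangle subgroups \cite{Martin}.

\begin{lemma}\label{lem:plane}
Each boundary plane $P$ of the hull of $H$ has a side containing no
limit point of $\Lambda$.
\end{lemma}

\begin{proof}
Suppose a $\Lambda$-translate $P'\ne P$ meets $P$. By Hurwitz's
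approximation theorem, the geodesic $P\cap P'$ rises above height
$1.1$ in some Ford horoball $B$ of $P$. If $B$ is also a Ford horoball
of $P'$, both planes are vertical and invariant under $\mu_B$, so they
are disjoint. Otherwise $P'\cap B$ contains a disc of radius
$\operatorname{arcosh}(1.1)>0.4$ missing the Ford horoballs of $P'$.
But each point of $P'$ is within $\log(2/\sqrt3)<0.2$ of those
horoballs. So the translates of $P$ are disjoint.

A boundary component of a regular neighbourhood of the image of $P$
is therefore an embedded turnover $S^2(2,3,\infty)$ in $N$. Its
puncture is a meridian, so it closes up to a turnover $S^2(2,3,q)$ in
$O$. By Lemma~\ref{lem:small}, the latter is parallel to an end. The
product region meets $e_b$ in a vertical arc. So the turnover is also
parallel to an end of $N$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:reduce}]
Suppose first that the limit set of $H$ is a circle. Then $H$ is
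commensurable with the modular subgroup of Lemma~\ref{lem:modular},
whose image in $\Gamma$ is the triangle group $\Delta(2,3,q)$. So
$\Gamma$ preserves its plane. As this Fuchsian group is maximal,
$\Gamma$ is $\Delta(2,3,q)$ or $[2,3,q]^+$. The first is
$\mathcal M_0(0;3)_{2,q}$ or $\mathcal M_1(0;3)_q$, according as $p=2$
or $p=q$. The second occurs only when $a$ is a half-turn reversing the
plane. It is $\mathcal M_2(0;3)_{2,q}$, in which all such half-turns
are conjugate because $q$ is odd. Thus (i) holds.

Otherwise $H$ and $\Lambda$ have the same limit set, by
Lemma~\ref{lem:plane}. Its stabilizer $\Lambda^+<\PSL$ is discrete,
and contains $\Lambda$ and $H^*$ with finite index. Let $c=\ta$ if
$n=2$, and let $c$ be the exchanging half-turn if $n=\infty$. Put
$s=\tih\tb$. Since $(\ta,\tb)$ is free,
\[
 H^*=\langle c,\tih\rangle*\langle s\rangle\cong D_2*C_2,
\]
where $D_m$ denotes the dihedral group of order $2m$. The conformal
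boundary of $H^*$ is a single turnover of area $\pi$. As $\PZ$ is a
maximal Fuchsian group, that of $\Lambda^+$ is $S^2(2,3,\infty)$, of
area $\pi/3$. Hence $[\Lambda^+:H^*]=3$. The group $\Lambda^+$ has one
cusp, of section $D^2(2,2)$, and the boundary of its compact core is
$S^2(2,2,2,3)$.

This boundary is compressible, since $\Lambda^+$ is virtually free.
Cutting along a compressing discal orbifold gives
\[
 \Lambda^+=D_m*_{C_m}G_m,
\]
where $G_m$ is the finite triangle group of type $(2,3,m)$. Finite
subgroups of $H^*$ have order at most four, so $|G_m|\le12$. Thus
$m=2$ and $G_m=D_3$, or $m=3$ and $G_m=A_4$. The cusp curve $\tb$
meets the boundary of the compressing disc minimally in $2j$ points,
for some $j\ge1$. Its translation length on the Bass--Serre tree is
$2j$. Since $\tb=\tih s$, the number $j$ is the distance between the
fixed sets of $\tih$ and $s$.

We find the action of $H^*$ on this tree from the action of
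$\Lambda^+$ on the three cosets of $H^*$. If $m=3$, the groups $A_4$,
$C_3$ and $D_3$ are transitive on the cosets. So $H^*$ has one orbit
of edges, with trivial stabilizers. The vertices fixed by
$\langle c,\tih\rangle$ and $\langle s\rangle$ are then adjacent,
because these groups generate $H^*$. Hence $j=1$.

If $m=2$, then $D_3$ is transitive, while $C_2$ and $D_2$ have orbits
of sizes one and two. So $H^*$ has two orbits of edges. One has
trivial stabilizers. The other forms disjoint stars of radius one
about the vertices with stabilizer $D_2$. Collapsing the stars and
arguing as before gives $j\le2$.

The pair $(m,j)$ determines the core with its cusp curve, since slopes
with the same denominator $j\le2$ differ by half-twists along the
disc. The case $(2,1)$ is $[2,3,\infty]^+$, which preserves a plane
and has been treated. Fill the cusp with an edge of weight $q$ in the
other two cases. For $(3,1)$ we obtain the planar tetrahedral graph of
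$[3,3,q]^+$. For $(2,2)$ we obtain the Hopf link with tunnels of
weights $2,q$, whose components have arcs of weights $2,2$ and $2,3$.
This is the quotient of the tetrahedral graph of $[3,q,3]^+$ by the
half-turn through the midpoints of the edges of weights $q$ and $2$
which reverses the diagram. Its group is $[[3,q,3]]^+$.

Every parabolic point of $\Lambda^+$ is the centre of a horoball of
$\cB$, and its translation group is generated by the meridian. So
$\cK$ is normal in $\Lambda^+$, and $\Gamma=\Lambda/\cK$ is a subgroup
of the filled group $\Lambda^+/\cK$ containing the normal closure of
$b$. It equals that normal closure if $e_a=e_b$. The normal closure is
$[3,3,q]^+$ or $[3,q,3]^+$ respectively, as the next proof shows. By
Lemma~\ref{lem:rigid}, and because these groups are normalized by
reflections, (ii) or (iii) holds.
\end{proof}

\begin{proposition}\label{prop:examples}
Let $q\ge7$ be odd. Each group in Theorem~\ref{thm:main}(ii)--(iii) is
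generated by a non-free pair of primitive meridians of the stated
orders, and is not an elliptic Heckoid model with these marked orders.
\end{proposition}

\begin{proof}
Let $R_0,\dots,R_3$ be the Coxeter generators. In $[3,3,q]$, the first
three generate the symmetry group $S_4$ of a tetrahedral cell. It
permutes the face reflections $r_1,\dots,r_4$ of the cell. The
rotations $b_{ij}=r_i\,(ij)$ have order $q$, and $b_{ij}^2=r_ir_j$. We
have
\[
 b_{12}b_{34}b_{12}^{-1}b_{34}^{-1}=(r_1r_3)^2=b_{13}^4 .
\]
As $q$ is odd, $\langle b_{12},b_{34}\rangle$ contains $b_{13}$. It
then contains $b_{12}^{-1}b_{13}=(12)(13)$ and
$b_{13}b_{34}=(13)(34)$, which generate $A_4$. So it is $[3,3,q]^+$.
The half-turn $(13)(24)$ conjugates $b_{34}$ to $b_{12}$, and thus
gives a generating pair of orders $(2,q)$.

In $[3,q,3]$, put $a=R_0R_3$, $b=R_1R_2$, $u=R_0R_1R_0$ and
$v=R_2R_3R_2$. The Coxeter relations give $aba=uv$ and
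$b^{-1}ab=vR_2uR_2$. Therefore
\[
 aba\,b^{-1}ab=(uR_2)^2=R_0b^2R_0 .
\]
So $\langle a,b\rangle$ contains $R_0bR_0$, and hence
$R_0bR_0b^{-1}=R_1R_0$. It is $[3,q,3]^+$. Killing $b$ identifies all
four reflections, so the normal closure $\langle b,aba\rangle$ is the
same group. The half-turn $h$ reversing the diagram commutes with $a$
and inverts $b$. Hence $(ah,b)$ generates $[[3,q,3]]^+$. These pairs
are not free, since the groups have noncyclic finite subgroups.

Each quotient has four vertices and just one edge of weight $q$. The
only model with these properties and with marked orders $(q,q)$ or
$(2,q)$ is $\mathcal M_2(r;m)_{2,q}$. Its vertices have types
$(2,2,2)$, $(2,2,q)$, $(2,2,m)$ and $(2,m,q)$, and exactly one edge
joins the first two. But $[3,3,q]^+$ has a vertex $(2,3,3)$, and
$[3,q,3]^+$ has no vertex $(2,2,2)$. In $[[3,q,3]]^+$, two edges join
the first two vertices.
\end{proof}

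\section{The vertex-free case}\label{sec:link}

We now prove Theorem~\ref{thm:link}. Replace the generators by
primitive meridians $a,b$, of arbitrary orders. By
Theorem~\ref{thm:MS}(a) and Lemma~\ref{lem:cusps}, $O=\HH^3/\Gamma$ is
closed with underlying space $S^3$. Let $L$ be its singular link.
Abelianizing shows that every component carries $a$ or $b$.

The link $L$ is hyperbolic \cite{Kojima}, and has no essential Conway
sphere by Lemma~\ref{lem:small}. Let $O_2$ be $(S^3,L)$ with all
weights two. By the orbifold theorem, either $O_2$ is hyperbolic or
$L$ is a Montesinos link with at most three rational tangles; see
\cite{BZim,Dunbar}. With at most two tangles, $L$ is two-bridge. The
three lemmas below exclude the other cases.

We use the following criterion. Let $\Gamma$ act on a $\mathrm{CAT}(0)$
space, and let a nontrivial segment join a fixed point of $a$ to a
fixed point of $b$. Suppose that at each end the segment makes an
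angle $\pi$ with its images under the nontrivial powers of the
corresponding generator. Then $(a,b)$ is free, because the translates
of the segment along a reduced word form a geodesic.

\begin{lemma}
The orbifold $O_2$ is not hyperbolic.
\end{lemma}

\begin{proof}
Otherwise its metric has cone angle $\pi$ along $L$. Lift this metric
to the universal cover of $O$. It is hyperbolic away from disjoint
lines, along which the cone angle is $p\pi$ or $q\pi$. These angles
are at least $2\pi$, so the space is $\mathrm{CAT}(-1)$. A shortest
segment between the lines fixed by $a$ and $b$ is perpendicular to
both. Each nontrivial power of $a$ or $b$ turns the normal directions
of its line through at least $\pi$ in either sense. So the pair is
free.
\end{proof}

Suppose that $L$ has three tangles, with denominators
$\alpha_1,\alpha_2,\alpha_3\ge2$. They lie in three balls, separated
by three discs with a common boundary circle $f$. Each disc meets $L$
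twice.

\begin{lemma}
No $\alpha_i$ is even.
\end{lemma}

\begin{proof}
The arcs of a tangle with even denominator return to the disc from
which they start. Those of a tangle with odd denominator join its two
discs. So if some $\alpha_i$ is even, the two strands through each
disc lie on one component of $L$ and have opposite orientations.
Killing $f$ in the link group identifies their meridians. The quotient
has one generator $x_i$ for each disc. It has one relation for each
pair $x_i,x_j$, namely that of the two-bridge link obtained by closing
the tangle between these discs.

For each component choose a root of unity of prime order dividing its
weight, and let $\zeta_i$ be the root belonging to $x_i$. Let
$e_1,e_2,e_3$ be a basis of $\mathbb C^3$, and set
\[
 x_i(v)=v+(\zeta_i-1)\lambda_i(v)e_i,\qquad\lambda_i(e_i)=1,
\]
where the other values of the linear forms $\lambda_i$ are chosen as
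follows. If the tangle between $x_i$ and $x_j$ has even denominator,
put $\lambda_i(e_j)=\lambda_j(e_i)=0$. Then $x_i,x_j$ commute, and
satisfy the relation of the two-component closure.

If the denominator is odd, the closure is a nontrivial two-bridge knot
and $\zeta_i=\zeta_j$. Its group has a nonabelian two-dimensional
representation with meridional eigenvalues $1,\zeta_i$ \cite{Riley}.
This is irreducible, since a root of unity of prime order is not a
zero of the Alexander polynomial of a knot. Choose $\lambda_i(e_j)$
and $\lambda_j(e_i)$ to realize it on $\langle e_i,e_j\rangle$. By
irreducibility, this plane is complementary to
$\ker\lambda_i\cap\ker\lambda_j$. So the relation holds on
$\mathbb C^3$.

We obtain a representation of $\Gamma$ in which $a-1$ and $b-1$ have
rank one. As $a,b$ generate, the images of all $g-1$, for
$g\in\Gamma$, lie in one plane. But they contain $e_1,e_2,e_3$.
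\end{proof}

\begin{lemma}
The $\alpha_i$ are not all odd.
\end{lemma}

\begin{proof}
Suppose they are, so that $\alpha_i\ge3$. By van Kampen, $\Gamma$ is
the colimit of the triangle of groups formed by the circle $f$, the
three discs and the three balls. Give the triangle the Euclidean or
hyperbolic metric with angles $\pi/\alpha_i$.

Consider a ball with denominator $\alpha$. The link $Y$ of its vertex
is the graph dual to the lifts of $f$ in the boundary of the universal
cover of the ball. Its edges have length $\pi/\alpha$. A disc
separating the two arcs of the tangle has boundary meeting $f$ in
$2\alpha$ points. The lifts of this disc cut the cover into blocks,
arranged as the Bass--Serre tree of the free product of the two
meridian groups. Each lift contributes a cycle of length $2\pi$ to
$Y$. A block with stabilizer of order $k$ contributes a graph $\Theta$
consisting of $k$ arcs of length $\pi$ between two \emph{poles}.
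Consecutive arcs form the cycles of the adjacent discs. The graph $Y$
is the union of these graphs, glued along the cycles in the pattern of
the tree. It is thus built by repeatedly attaching arcs of length
$\pi$ at points a distance $\pi$ apart. Hence $Y$ has girth $2\pi$,
and a geodesic shorter than $\pi$ with its ends in $\Theta$ stays in
$\Theta$.

Let $g\ne1$ stabilize a block. It fixes the poles of $\Theta$, and
moves every arc of $\Theta$ and every branch of the tree at that
block. We claim that
\begin{equation}\label{eq:move}
 d(y,gy)\ge\pi\quad\text{if $y\in Y$ has distance at least $\pi/2$ from
 both poles.}
\end{equation}
A geodesic from $y$ to $gy$ meets $\Theta$. If it is shorter than
$\pi$, the bound on the girth shows that it enters $\Theta$ at the
point $z$ nearest to $y$ and leaves at $gz$. Between these points it
passes through a pole, so its length is at least $\pi$ after all. This
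proves \eqref{eq:move}.

By the Gersten--Stallings theorem \cite[II.12.28]{BrH}, $\Gamma$ acts
on a $\mathrm{CAT}(0)$ complex with this triangle as fundamental
domain and with these links. Face stabilizers are infinite cyclic, so
$a$ and $b$ fix nonempty subgraphs of the one-skeleton. These are
disjoint, because the cocompact lattice $\Gamma$ is not contained in a
virtually free vertex group. Take a shortest segment between them. If
an end lies inside an edge, the segment is perpendicular to that edge,
and each nontrivial power of the generator moves it to another face.
If an end is a vertex, the segment makes an angle at least $\pi/2$
with both poles, and \eqref{eq:move} applies. So the pair is free, a
contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:link}.

\section{The remaining orders}\label{sec:limits}

The estimate \eqref{eq:eleven} needs $q>4\pi-2$, so this proof of
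Theorem~\ref{thm:main} does not reach the orders $7$ and $9$. We do
not know whether they give further exceptions. For order $3$ the list
must be longer: \cite[Proposition~11.1]{MS} gives tetrahedral groups
with generating orders $(3,4)$ and $(3,5)$ which are not elliptic
Heckoid models. By Theorems~\ref{thm:main} and~\ref{thm:link}, any
further exception has a generator of order $3$, $5$, $7$ or $9$, and
its weighted graph has a vertex.

\end{document}
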